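# Sheaves on open groupoids are quantale sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende proved that the topos $BG$ of equivariant sheaves on a localic étale groupoid $G$ is equivalent to the category of sets valued in its quantale $\mathcal O(G)$. We prove the same statement for every open groupoid, localic or topological. For localic groupoids this is the largest possible class, because associativity of the product of opens forces the groupoid to be open. We also prove a version without groupoids. Over any involutive quantal frame satisfying $a\le aa^*a$, the complete Hilbert modules that are covered by their sections form a Grothendieck topos. No unit and no modular law is assumed.

## 1. Introduction

A groupoid $G$ is *open* if its domain map is open. Its opens then form an involutive quantale $\mathcal O(G)$. For localic $G$, this quantale has a unit only when $G$ is étale [R07]. For an involutive quantale $Q$, write $\mathbf{Set}(Q)$ for the category of $Q$-valued sets and $\mathbf{Hilb}(Q)$ for the category of complete Hilbert $Q$-modules. Definitions are recalled in §2.

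### Previous results

* Resende [R] proved that $\mathbf{Set}(\mathcal O(G))\simeq BG$ for localic **étale** groupoids. The toposes that arise are the étendues.
* Quijano and Resende [QR] obtained the furthest extension known to me. They treat **étale-covered** groupoids, which are open groupoids with a suitable cover $\widehat G\to G$ by an étale groupoid with the same objects. They describe $G$-sheaves as those complete Hilbert modules over the auxiliary quantale $\mathcal O(\widehat G)$ whose inner product lies in the image of $\mathcal O(G)$. They remark that the étale results they extend "do not seem to work for arbitrary open groupoids".
* Heymans and Stubbe [HS12], building on Freyd and Scedrov [FS], proved that $\mathbf{Set}(Q)$ is a Grothendieck topos when $Q$ is a **unital, modular**, weakly semi-simple quantal frame. Every Grothendieck topos arises from some such $Q$. These hypotheses exclude $\mathcal O(G)$ for non-étale $G$.
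* Dubuc and Szyld [DS] describe the relations of $BG$ by *comodules* over the Hopf algebroid of $G$. This uses the comultiplication and the base frame rather than the quantale.

### New results

**Theorem A.** *Let $G$ be any open localic groupoid or open topological groupoid, and let $Q=\mathcal O(G)$. Then $X\mapsto\mathcal O(X)$ is an equivalence of involutive quantaloids $\mathbf{Rel}(BG)\simeq\mathbf{Hilb}(Q)$, under which local sections are exactly Hilbert sections. Consequently*
$$\mathbf{Set}(\mathcal O(G))\simeq BG .$$

This removes both the étale cover and the auxiliary quantale from the description of $BG$ in [QR]. The class of groupoids is strictly larger. An étale-covered localic group is a surjective image of a discrete group, hence spatial, whereas Theorem A applies to all localic groups, and non-spatial ones exist [IKPR]. Moreover, every Grothendieck topos is $BG$ for an open localic groupoid [JT].

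**Theorem B.** *A localic groupoid is open if and only if products of its opens exist and are associative.*

Thus Theorem A holds for every localic groupoid for which its statement makes sense.

Call a complete Hilbert module *covered* if its top element is the join of its Hilbert sections. These modules form a full subcategory $\mathbf{Hilb}_c(Q)$ of $\mathbf{Hilb}(Q)$.

**Theorem C.** *Let $Q$ be an involutive quantale, not necessarily unital, whose underlying lattice is a frame and in which $a\le aa^*a$ for all $a$. Then $\mathcal E=\mathrm{Map}(\mathbf{Hilb}_c(Q))$ is a Grothendieck topos, and $\mathbf{Rel}(\mathcal E)\simeq\mathbf{Hilb}_c(Q)$.*

In [R, §5] Resende raises the possibility that a restricted notion of sheaf yields toposes for stable quantal frames, which need not be modular. He suggests the cover condition as a candidate. Stable quantal frames satisfy $a\le aa^*a$, so Theorem C confirms this suggestion, for a larger class of quantales.

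The étale theory rests on partial units, which satisfy $c^*c\le e$ for the unit $e$. Our method replaces $e$ by a varying projection $\langle t,t\rangle$, the stabiliser of a section $t$. Continuity of the groupoid multiplication supplies enough opens $c$ with $c^*c\le\langle t,t\rangle$, even when there are few local bisections. The projections of $\mathcal O(G)$ are the open subgroupoids, whose use in generating $BG$ goes back to Moerdijk [M].

## 2. Preliminaries

### 2.1 Quantales and Hilbert modules

An *involutive quantale* $Q$ is a complete lattice with an associative multiplication preserving joins in each variable, and a join-preserving involution with $(ab)^*=b^*a^*$. No unit is assumed. The top element is $\top$. A *projection* is an element $p=p^*=pp$.

An *involutive quantaloid* is the many-object version, with identities. An arrow $f$ in it is a *map* if $ff^*\le\mathrm{id}$ and $\mathrm{id}\le f^*f$, and it is *unitary* if both are equalities. The maps form a category $\mathrm{Map}(-)$. An *equivalence* is a fully faithful functor preserving joins and involution, such that every object of the target is unitarily isomorphic to one in the image. For a Grothendieck topos $\mathcal E$, the relations form an involutive quantaloid $\mathbf{Rel}(\mathcal E)$, and $\mathrm{Map}(\mathbf{Rel}(\mathcal E))\cong\mathcal E$.

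A *$Q$-set* $(I,A)$ is a matrix $A:I\times I\to Q$ with $A=A^*=AA$. A *relation* $R:(I,A)\to(J,B)$ is a $J\times I$ matrix with $BR=R=RA$. These form an involutive quantaloid $\mathbf{Rel}(Q)$, in which the identity of $(I,A)$ is $A$. By definition $\mathbf{Set}(Q)=\mathrm{Map}(\mathbf{Rel}(Q))$.

An *inner product* on a left $Q$-module $M$ is a function $\langle-,-\rangle:M\times M\to Q$ that preserves joins in each variable and satisfies $\langle ax,y\rangle=a\langle x,y\rangle$ and $\langle x,y\rangle^*=\langle y,x\rangle$. We use the following terms from [R].

* A *Hilbert section* is an $s\in M$ with $\langle x,s\rangle s\le x$ for all $x$. The set of Hilbert sections is $\Gamma_M$.
* A *Hilbert basis* is a family $\Sigma$ with $x=\bigvee_{s\in\Sigma}\langle x,s\rangle s$ for all $x$.
* $M$ is a *complete Hilbert module* if it has a Hilbert basis. Then $\Gamma_M$ is one.

A Hilbert basis gives Parseval's identity $\langle x,y\rangle=\bigvee_{s\in\Sigma}\langle x,s\rangle\langle s,y\rangle$. Hence its Gram matrix $(\langle s,t\rangle)$ is a $Q$-set.

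Every module homomorphism $\varphi$ between complete Hilbert modules has a unique adjoint, defined by $\langle\varphi x,y\rangle=\langle x,\varphi^\dagger y\rangle$. This makes $\mathbf{Hilb}(Q)$, with all module homomorphisms as arrows, an involutive quantaloid [R, §4.1].

**Theorem 2.1** ([R, §4.2]). *For every involutive quantale $Q$, sending $M$ to the Gram matrix of $\Gamma_M$ gives an equivalence $\mathbf{Hilb}(Q)\simeq\mathbf{Rel}(Q)$. Each $Q$-set is the Gram matrix of a Hilbert basis of some $M$, and is unitarily isomorphic to the image of that $M$.*

The next observation is the non-unital form of an argument used for partial units in [HS09] and [R].

**Lemma 2.2.** *If $t\in\Gamma_M$ and $c^*c\le\langle t,t\rangle$, then $ct\in\Gamma_M$.*

*Proof.* We have $\langle x,ct\rangle ct=\langle x,t\rangle c^*c\,t\le\langle x,t\rangle\langle t,t\rangle t\le\langle x,t\rangle t\le x$. ∎

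### 2.2 Generalised points

"Space" means either locale throughout or topological space throughout, and pullbacks are taken in the chosen category. We write $\mathcal O(X)$ for the frame of opens, $f^{-1}$ for inverse image, and $f_!$ for direct image along an open map. In both categories, open maps, open surjections and local homeomorphisms are stable under pullback (for locales see [JT, Ch. V]). Also, every open of a fibre product is a join of rectangles.

A *point* of $X$ will always mean a map $x:T\to X$ from an arbitrary space. We write $x\in U$ if $x$ factors through the open $U$. Then $U\le V$ if and only if every point of $U$ lies in $V$.

A *cover* of $T$ is a family of open maps $T_\lambda\to T$ whose images have join $T$. A statement about points holds *locally* if it holds after restriction to each member of some cover. Covers compose and pull back. We use the following rules without further mention.

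1. If $x\in U$ locally, then $x\in U$. Indeed, the image of each $T_\lambda$ lies in $x^{-1}U$.
2. We have $x\in\bigvee U_i$ if and only if locally $x\in U_i$ for some $i$. For the forward direction, use the cover $(x^{-1}U_i)$.
3. For $f$ open, $y\in f_!U$ if and only if locally $y=f(x)$ with $x\in U$. For the forward direction, pull back the open surjection $U\to f_!U$ along $y$.
4. Let $\pi:X\to B$ be a local homeomorphism and suppose $\pi x=\pi x'$. If $x=x'$ locally, then $x=x'$. This is rule 1 for the diagonal, which is open in $X\times_BX$.

### 2.3 Groupoids

A groupoid $G$ has spaces $G_0$ and $G_1$, maps $d,r:G_1\to G_0$, a unit map $u:z\mapsto1_z$, and a multiplication $m$. As in [R], $gh$ is defined when $rg=dh$.

For $a\in\mathcal O(G_1)$, let $a^*$ be its image under inversion. We say that *products of opens exist* if for all $a,b\in\mathcal O(G_1)$ there is a least open $ab$ with
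$$a\times_{G_0}b\le m^{-1}(ab).$$
This product is monotone. If $g\in a$ and $h\in b$ are composable, then $gh\in ab$.

If $G$ is open, then so are $r$ and $m$, and $ab=m_!(a\times_{G_0}b)$. In that case $k\in ab$ if and only if locally $k=gh$ with $g\in a$ and $h\in b$. So the product is associative, and we obtain the involutive quantale $\mathcal O(G)$.

Part (c) below is the familiar inverse law for groupoid quantales [PR, QR]. We need it without assuming associativity.

**Lemma 2.3.** *Suppose that products of opens exist in $G$. Let $a$ be an open of $G_1$.*

(a) *$c\le(cc^*)c$ for every open $c$.*

(b) *If $gh\in a$, then locally $g\in b$ and $h\in b'$ for some opens with $bb'\le a$.*

(c) *If $1_{dg}\in a$, then locally $g\in c$ for some $c$ with $cc^*\le a$. If $1_{rg}\in a$, then locally $g\in c$ for some $c$ with $c^*c\le a$.*

*Proof.* Part (a) follows from $g=(gg^{-1})g$. For (b), write $m^{-1}a$ as a join of rectangles $b\times_{G_0}b'$. Each of them has $bb'\le a$. For (c), apply (b) to $gg^{-1}$ and take $c=b\wedge b'^*$. For the second assertion, apply (b) to $g^{-1}g$ and take $c=b^*\wedge b'$. ∎

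A *$G$-sheaf* is a local homeomorphism $\pi:X\to G_0$ with a unital associative action $G_1\times_{G_0}X\to X$. Here $gx$ is defined when $rg=\pi x$, and $\pi(gx)=dg$. A *local section* is an open $s$ of $X$ on which $\pi$ is an open embedding. Every open of $X$ is a join of local sections.

The $G$-sheaves form a Grothendieck topos $BG$, in which finite limits and images are computed on the underlying sheaves [M]. So a relation $X\to Y$ in $BG$ is an open of $Y\times_{G_0}X$ that is invariant under the diagonal action. Composition is described by: $(z,x)\in SR$ if and only if locally there is $y$ with $(z,y)\in S$ and $(y,x)\in R$.

## 3. Proof of Theorem A

Let $G$ be open and let $Q=\mathcal O(G)$.

### Step 1. The Hilbert module of a sheaf

Let $X$ be a $G$-sheaf with action map $\alpha$. The projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$ of $G_1\times_{G_0}X$ are open, being pullbacks of $\pi$ and $r$. The map $\alpha$ is also open, since it is $\mathrm{pr}_2$ composed with the automorphism $(g,x)\mapsto(g^{-1},gx)$.

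For $a\in Q$ and $U,V\in\mathcal O(X)$, put
$$aU=\alpha_!(a\times_{G_0}U),\qquad \langle U,V\rangle=(\mathrm{pr}_1)_!\big(\alpha^{-1}U\wedge\mathrm{pr}_2^{-1}V\big).$$
Both operations preserve joins in each variable. In terms of points:

* $y\in aU$ if and only if locally $y=gx$ with $g\in a$ and $x\in U$;
* $g\in\langle U,V\rangle$ if and only if locally there is $x\in V$ with $gx\in U$.

**Proposition 3.1.** *$\mathcal O(X)$ is a complete Hilbert $Q$-module. Every family of local sections covering $X$ is a Hilbert basis. The Hilbert sections are exactly the local sections.*

*Proof.* Associativity of the action gives $(ab)U=a(bU)$. The substitution $(g,x)\mapsto(g^{-1},gx)$ gives $\langle U,V\rangle^*=\langle V,U\rangle$.

Let $g\in\langle aU,V\rangle$. Locally $gx=hy$ with $x\in V$, $h\in a$ and $y\in U$. Then $h^{-1}g\in\langle U,V\rangle$, so $g\in a\langle U,V\rangle$. Conversely, if $g=hk$ with $h\in a$, and $kx\in U$ for some $x\in V$, then $gx\in aU$. Hence $\langle aU,V\rangle=a\langle U,V\rangle$.

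For a local section $s$ we claim that
$$U\wedge s\ \le\ \langle U,s\rangle s\ \le\ U.\tag{1}$$
If $x\in U\wedge s$, then $1_{\pi x}\in\langle U,s\rangle$, which gives the first inequality. For the second, consider $gx$ with $g\in\langle U,s\rangle$ and $x\in s$. Locally $gx'\in U$ for some $x'\in s$. Since $\pi x'=rg=\pi x$, we have $x'=x$, and so $gx\in U$. This proves (1). Taking joins in (1) proves the assertion about Hilbert bases.

By (1), local sections are Hilbert sections. Conversely, let $s$ be a Hilbert section and let $x,x'\in s$ satisfy $\pi x=\pi x'$. Locally $x\in t$ for a local section $t$. Then $1_{\pi x}\in\langle t,s\rangle$, so $x'\in\langle t,s\rangle s\le t$, and therefore $x=x'$. Thus $\pi|_s$ is a monic local homeomorphism, that is, an open embedding. ∎

### Step 2. Relations are module homomorphisms

For a relation $R:X\to Y$ in $BG$ and $U\in\mathcal O(X)$, let $R[U]$ be the direct image in $Y$ of $R\wedge(Y\times_{G_0}U)$. Thus $y\in R[U]$ if and only if locally $(y,x)\in R$ for some $x\in U$.

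The open $R[U]$ preserves joins in $R$ and in $U$, and $R\mapsto R[-]$ preserves identities and composition. Invariance of $R$ says that
$$(y,gx)\in R\iff(g^{-1}y,x)\in R.$$
This gives $R[aU]=aR[U]$. It also gives $\langle R[U],V\rangle=\langle U,R^*[V]\rangle$, where $R^*$ is the converse relation. Indeed, $g$ lies in either side exactly when locally there are $x\in U$ and $y\in V$ with $(gy,x)\in R$.

We therefore have a functor $\Phi:\mathbf{Rel}(BG)\to\mathbf{Hilb}(Q)$ preserving joins and involution.

**Proposition 3.2.** *$\Phi$ is fully faithful.*

*Proof.* Let $(y,x)$ be a point of $Y\times_{G_0}X$ with $x$ in a local section $s$. Then $(y,x)\in R$ if and only if $y\in R[s]$. Hence $R=\bigvee_sR[s]\times_{G_0}s$, and $\Phi$ is faithful.

Given a module homomorphism $\varphi:\mathcal O(X)\to\mathcal O(Y)$, put
$$R=\bigvee_s\varphi(s)\times_{G_0}s,$$
where $s$ ranges over the local sections of $X$. For every $U\in\mathcal O(X)$ we have
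$$(y,x)\in R\ \text{ and }\ gx\in U\quad\Longrightarrow\quad gy\in\varphi(U).\tag{2}$$
Indeed, locally $x\in s$ and $y\in\varphi(s)$. Then $g\in\langle U,s\rangle$, and by (1),
$$gy\in\langle U,s\rangle\varphi(s)=\varphi(\langle U,s\rangle s)\le\varphi(U).$$

Locally $gx$ lies in a local section $t$. Taking $U=t$ in (2) gives $(gy,gx)\in R$, so $R$ is invariant. Taking $g$ to be an identity in (2) gives $R[U]\le\varphi(U)$.

It remains to prove $\varphi(s)\le R[s]$ for local sections $s$. By (1), $s=\langle s,s\rangle s$, so $\varphi(s)=\langle s,s\rangle\varphi(s)$. If $y\in\varphi(s)$, then locally $\pi y=dg$ for some $g\in\langle s,s\rangle$. Hence locally there is $x\in s$ with $\pi x=\pi y$. Then $(y,x)\in R$, and so $y\in R[s]$. ∎

### Step 3. Every complete Hilbert module comes from a sheaf

**Proposition 3.3.** *Every complete Hilbert $Q$-module $M$ is unitarily isomorphic to $\mathcal O(X)$ for some $G$-sheaf $X$.*

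*Proof.* For $s,t\in\Gamma_M$, put $a_{st}=\langle s,t\rangle$. Then $a_{st}^*=a_{ts}$ and $a_{st}a_{tv}\le a_{sv}$.

*The underlying sheaf.* Let $e_{st}=u^{-1}(a_{st})\in\mathcal O(G_0)$. Since $1_z^{-1}=1_z=1_z1_z$, we have
$$e_{st}=e_{ts},\qquad e_{st}\wedge e_{tv}\le e_{sv}.$$
We may therefore glue the spaces $e_{ss}$ along their opens $e_{st}$. This is the usual sheaf associated with a frame-valued set [FoS]. We obtain a local homeomorphism $\pi:X\to G_0$ and sections $\sigma_s:e_{ss}\to X$ whose images $\hat s$ cover $X$. For $z\in e_{ss}\wedge e_{tt}$ they satisfy
$$\sigma_s(z)=\sigma_t(z)\iff 1_z\in a_{st}.\tag{3}$$
If $g\in a_{st}$, then $gg^{-1}\in a_{ss}$ and $g^{-1}g\in a_{tt}$. Hence $\sigma_s(dg)$ and $\sigma_t(rg)$ are defined.

*The key claim.* For each $t\in\Gamma_M$,
$$rg\in e_{tt}\quad\Longrightarrow\quad\text{locally } g\in a_{st}\text{ for some }s\in\Gamma_M.\tag{4}$$
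By Lemma 2.3(c), locally $g\in c$ with $c^*c\le a_{tt}$. By Lemma 2.2, $s=ct$ is a Hilbert section. Finally,
$$c\le cc^*c\le c\langle t,t\rangle=\langle ct,t\rangle=a_{st}.$$

*The action.* By (4), the opens $a_{st}\times_{G_0}\hat t$ cover $G_1\times_{G_0}X$. On $a_{st}\times_{G_0}\hat t$ define
$$gx=\sigma_s(dg).$$
Suppose $(g,x)$ also lies in $a_{s't'}\times_{G_0}\hat t'$. Then $1_{rg}\in a_{tt'}$ by (3), so
$$1_{dg}=g\,1_{rg}\,g^{-1}\in a_{st}a_{tt'}a_{t's'}\le a_{ss'}.$$
By (3) the two definitions agree. They therefore glue to a map $G_1\times_{G_0}X\to X$ with $\pi(gx)=dg$.

If $x\in\hat t$, then $1_{\pi x}\in a_{tt}$, so $1_{\pi x}x=\sigma_t(\pi x)=x$. Now let $(g,h,x)$ be a composable triple. Using (4) twice, locally $x\in\hat v$, $h\in a_{tv}$ and $g\in a_{st}$. Then $hx\in\hat t$ and $gh\in a_{sv}$, so $g(hx)=\sigma_s(dg)=(gh)x$. Thus $X$ is a $G$-sheaf.

*The Gram matrix.* We show that $\langle\hat s,\hat t\rangle=a_{st}$. If $g\in a_{st}$, then $g\,\sigma_t(rg)\in\hat s$, so $g\in\langle\hat s,\hat t\rangle$. Conversely, suppose that $x\in\hat t$ and $gx\in\hat s$. By (4), locally $g\in a_{s't}$ for some $s'$. Then $\sigma_{s'}(dg)=gx=\sigma_s(dg)$. By (3),
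$$g=1_{dg}\,g\in a_{ss'}a_{s't}\le a_{st}.$$

*The isomorphism.* By Proposition 3.1, the $\hat s$ form a Hilbert basis of $\mathcal O(X)$. Define module homomorphisms $\theta:M\to\mathcal O(X)$ and $\theta':\mathcal O(X)\to M$ by
$$\theta(\xi)=\bigvee_s\langle\xi,s\rangle\hat s,\qquad\theta'(U)=\bigvee_s\langle U,\hat s\rangle s .$$
The two Gram matrices agree, so
$$\langle\theta\xi,\hat t\rangle=\bigvee_s\langle\xi,s\rangle\langle s,t\rangle=\langle\xi,t\rangle .$$
Hence $\theta'\theta=\mathrm{id}$, and $\theta$ preserves inner products by Parseval's identity. Symmetrically, $\theta\theta'=\mathrm{id}$. ∎

Propositions 3.1–3.3 show that $\Phi$ is an equivalence. Passing to maps and using Theorem 2.1,
$$BG\cong\mathrm{Map}(\mathbf{Rel}(BG))\simeq\mathrm{Map}(\mathbf{Hilb}(Q))\simeq\mathbf{Set}(Q).$$
This proves Theorem A. ∎

**Example 3.4.** For any topological group $G$, the category of continuous actions of $G$ on discrete sets is equivalent to $\mathbf{Set}(\mathcal O(G))$. A $G$-set $X$ corresponds to the matrix $A_{xy}=\{g: gy=x\}$.

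**Corollary 3.5.** *Let $G$ be open. An $\mathcal O(G)$-module admits at most one inner product making it a complete Hilbert module. If it admits one, then it is a frame and it is covered.*

*Proof.* Two such inner products give unitary isomorphisms with modules $\mathcal O(X)$ and $\mathcal O(Y)$. By Proposition 3.2, the resulting module isomorphism $\mathcal O(X)\to\mathcal O(Y)$ comes from an invertible relation of $BG$. Such a relation is the graph of an isomorphism, hence unitary. So the two inner products agree. The second assertion follows from Propositions 3.1 and 3.3. ∎

## 4. Proof of Theorem B

One direction was noted in §2.3. Conversely, let $G$ be a localic groupoid in which products of opens exist and are associative. We must show that $d^{-1}$ has a left adjoint satisfying the Frobenius identity.

Put $\delta(a)=u^{-1}(aa^*)$. If $g\in a$, then $1_{dg}=gg^{-1}\in aa^*$. Hence $a\le d^{-1}\delta(a)$. Since $d(gh)=dg$, minimality of products gives
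$$a\le d^{-1}W\ \Longrightarrow\ ab\le d^{-1}W\tag{5}$$
for all $b\in\mathcal O(G_1)$ and $W\in\mathcal O(G_0)$. So $a\le d^{-1}W$ implies $\delta(a)\le u^{-1}d^{-1}W=W$. Thus $\delta$ is left adjoint to $d^{-1}$, and in particular it preserves joins.

Next we show that, for all opens $c$ and $W$,
$$W\wedge\delta(c)\le\delta\big(d^{-1}W\wedge(cc^*)c\big).\tag{6}$$
Let $w=d^{-1}W\wedge cc^*$ and let $z\in W\wedge\delta(c)$. Then $1_z\in w$ and $1_z\in cc^*$. By associativity and (5),
$$1_z=1_z1_z\in w(cc^*)=(wc)c^*\le d^{-1}\delta(wc).$$
Thus $z\in\delta(wc)$. Since $wc\le d^{-1}W\wedge(cc^*)c$ by (5), this proves (6).

Finally, every open $a$ satisfies
$$a=\bigvee\{c:(cc^*)c\le a\},\tag{7}$$
which is axiom (U) of [PR]. The join is below $a$ by Lemma 2.3(a). Conversely, let $g\in a$. Apply Lemma 2.3(b) to the product $1_{dg}\,g$. Locally $1_{dg}\in b$ and $g\in b'$ with $bb'\le a$. By Lemma 2.3(c), locally $g\in c'$ with $c'c'^*\le b$. Then $c=b'\wedge c'$ contains $g$ and satisfies $(cc^*)c\le bb'\le a$.

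Taking the join of (6) over the opens $c$ in (7) gives $W\wedge\delta(a)\le\delta(d^{-1}W\wedge a)$. The reverse inequality follows from the adjunction. Hence $d$ is open. ∎

**Remark 4.1.** It is stated in [PR, §2], citing [R07, Theorem 5.2], that $\mathcal O(G)$ is a quantale whenever $m^{-1}$ has a left adjoint. This condition does not suffice for associativity.

Let $G_0=\{x,y\}$ be the Sierpiński space with $\{y\}$ open. Let $G_1$ be the disjoint union of $G_0$ and one isolated arrow $g:x\to x$ with $g^2=1_x$. All the spaces involved are finite and $T_0$, so this is a localic groupoid and $m^{-1}$ has a left adjoint. For $a=\{g\}$ and $b=\{1_y\}$ we have $aa=\{1_x,1_y\}$. Hence $(aa)b=b$, whereas $a(ab)=\varnothing$. The results of those papers about open groupoids are unaffected.

## 5. Proof of Theorem C

Let $Q$ be an involutive quantale that is a frame and satisfies $a\le aa^*a$. As in [FS] and [HS12], we obtain the topos from an allegory. The new point is that the modular law and tabulations both follow from the cover condition.

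If a square matrix satisfies $A=A^*$ and $AA\le A$, then
$$A_{ij}\le A_{ij}A_{ji}A_{ij}\le A_{ii}A_{ij}\le A_{ij}.$$
So $A$ is a $Q$-set, its diagonal entries are projections, and $A_{ii}A_{ij}=A_{ij}=A_{ij}A_{jj}$ (compare [R, Appendix]). In particular, any $p=p^*$ with $pp\le p$ is a projection. It also follows that every relation $R:(I,A)\to(J,B)$ satisfies
$$B_{jj}R_{ji}=R_{ji}=R_{ji}A_{ii}.\tag{8}$$

### 5.1 Covered projections

For a projection $p$, let $D(p)=\{c:c^*c\le p\}$. This set is downward closed, and each $c\in D(p)$ satisfies $c\le cc^*c\le cp$. Call $p$ *covered* if $\top p\le\bigvee D(p)$.

**Lemma 5.1.** *Let $p$ and $q$ be covered projections.*

(a) *If $x\le\top p$, then $x$ is a join of elements of $D(p)$, and $x\le xp$. If $x\le p\top$, then $x$ is a join of elements $c$ with $cc^*\le p$, and $x\le px$.*

(b) *$p\wedge q$ is a covered projection.*

(c) *If $c\in D(q)$, then $cqc^*$ is a covered projection and $cc^*\le cqc^*$.*

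(d) *A projection $p'\ge p$ with $p'=p'p$ is covered.*

*Proof.* (a) By distributivity, $x=\bigvee_{c\in D(p)}(x\wedge c)$. Each term lies in $D(p)$, and so lies below $xp$. The second assertion follows by applying the involution.

(b) The element $p\wedge q$ is self-adjoint and contains its square, so it is a projection. Moreover, $\top(p\wedge q)\le\top p\wedge\top q$ is below the join of the elements $c\wedge c'$ with $c\in D(p)$ and $c'\in D(q)$. These lie in $D(p\wedge q)$.

(c) The element $cqc^*$ is self-adjoint, and its square is $cq(c^*c)qc^*\le cqc^*$. So it is a projection. We have
$$\top cqc^*\le(\top q)qc^*\le\bigvee_{z\in D(q)}zqc^*,$$
and $(zqc^*)^*(zqc^*)=cq(z^*z)qc^*\le cqc^*$. So it is covered. The last assertion follows from $c\le cq$.

(d) We have $\top p'\le\top p\le\bigvee D(p)\le\bigvee D(p')$. ∎

**Lemma 5.2.** *Let $\Sigma$ be a Hilbert basis of $M$. Then $M$ is covered if and only if $\langle t,t\rangle$ is covered for every $t\in\Sigma$.*

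*Proof.* Suppose $M$ is covered. Then
$$\top\langle t,t\rangle=\langle\top t,t\rangle\le\langle\top_M,t\rangle=\bigvee_{s\in\Gamma_M}\langle s,t\rangle .$$
Each term lies in $D(\langle t,t\rangle)$, because $\langle s,t\rangle^*\langle s,t\rangle=\big\langle\langle t,s\rangle s,t\big\rangle\le\langle t,t\rangle$.

Conversely, suppose that every $\langle t,t\rangle$ is covered. Parseval's identity and (8) give $\langle\top_M,t\rangle=\langle\top_M,t\rangle\langle t,t\rangle\le\top\langle t,t\rangle$. Hence
$$\top_M=\bigvee_{t\in\Sigma}\langle\top_M,t\rangle t\le\bigvee_{t\in\Sigma}\ \bigvee_{c\in D(\langle t,t\rangle)}ct .$$
Each $ct$ is a Hilbert section by Lemma 2.2. ∎

Let $\mathcal A$ be the full subcategory of $\mathbf{Rel}(Q)$ on the $Q$-sets whose diagonal entries are covered. By Theorem 2.1 and Lemma 5.2, $\mathbf{Hilb}_c(Q)\simeq\mathcal A$.

### 5.2 The allegory

We use the following standard theorem ([FS, 2.148, 2.154]; [J, §A3.2]). Suppose that an involutive quantaloid $\mathcal A$ has these three properties.

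* *Modular law:* $RS\wedge T\le R(S\wedge R^*T)$.
* *Tabulations:* each $R$ equals $FH^*$ for maps $F,H$ with $F^*F\wedge H^*H=\mathrm{id}$.
* *Unit:* there is an object $U$ whose identity is its largest endomorphism, and every object has an arrow $V$ to $U$ with $\mathrm{id}\le V^*V$.

Then $\mathrm{Map}(\mathcal A)$ is a regular category, and its category of relations is canonically isomorphic to $\mathcal A$. We check these properties for our $\mathcal A$.

**Meets.** Let $R,S:(I,A)\to(J,B)$ be arrows of $\mathcal A$, and let $T$ be their entrywise meet. Clearly $BT\le T$ and $TA\le T$. By (8), $T_{ji}\le\top A_{ii}$ and $T_{ji}\le B_{jj}\top$. Lemma 5.1(a) then gives $T\le TA$ and $T\le BT$. So binary meets in $\mathcal A$ are computed entrywise, as joins are. In particular, the hom-lattices are frames.

**Modular law.** Let $S:(I,A)\to(J,B)$, $R:(J,B)\to(K,C)$ and $T:(I,A)\to(K,C)$. Fix $i,j,k$ and put $q=B_{jj}$. By (8) and Lemma 5.1(a), $R_{kj}S_{ji}\wedge T_{ki}$ is the join of the elements
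$$x=cS_{ji}\wedge T_{ki},\qquad c\le R_{kj},\quad c\in D(q).$$
For such an element, $x\le c\top\le cc^*\top\le(cqc^*)\top$. Lemma 5.1(a) and (c) give $x\le(cq)(c^*x)$. Now $cq\le R_{kj}$ by (8), and
$$c^*x\le qS_{ji}\wedge(R_{kj})^*T_{ki}\le S_{ji}\wedge(R^*T)_{ji}.$$
Hence $x\le\big(R(S\wedge R^*T)\big)_{ki}$. Taking joins over $c$ and $j$ proves the modular law.

**Equivalence relations split.** Let $E$ be an endomorphism of $(I,A)\in\mathcal A$ with $A\le E=E^*$ and $EE\le E$. Then $(I,E)$ is a $Q$-set. It belongs to $\mathcal A$ by (8) and Lemma 5.1(d). The matrix $E$ is a map $P:(I,A)\to(I,E)$ with $P^*P=E$ and $PP^*=\mathrm{id}$.

**Tabulations.** Given $R:(I,A)\to(J,B)$, let $K$ be the set of triples $k=(j,c,i)$ with
$$c\le R_{ji},\qquad c^*c\le A_{ii},\qquad cc^*\le B_{jj}.$$
By (8) and both halves of Lemma 5.1(a), $R_{ji}$ is the join of the elements $c$ with $(j,c,i)\in K$. For $k=(j,c,i)$, put
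$$p_k=B_{jj}\wedge cA_{ii}c^*.$$
By Lemma 5.1(b) and (c), $p_k$ is a covered projection and $cc^*\le p_k$. Let $C$ be the diagonal matrix with entries $p_k$, so that $(K,C)\in\mathcal A$. Define relations $F:(K,C)\to(J,B)$ and $H:(K,C)\to(I,A)$ by
$$F_{j'k}=B_{j'j}\,p_k,\qquad H_{i'k}=A_{i'i}\,c^*p_k .$$

Since $p_k\le B_{jj}$, we have $FF^*\le B$. Since $c^*p_kc\le c^*cA_{ii}c^*c\le A_{ii}$, we have $HH^*\le A$. Furthermore,
$$(F^*F)_{kk}=p_kB_{jj}p_k\ge p_k,\qquad(H^*H)_{kk}=p_k\,cA_{ii}c^*\,p_k\ge p_k .$$
So $F$ and $H$ are maps. Next,
$$(FH^*)_{j'i'}=\bigvee_{k=(j,c,i)}B_{j'j}\,p_k\,c\,A_{ii'}\le(BRA)_{j'i'}=R_{j'i'}.$$
For each $k=(j,c,i)$ we have $c\le cc^*c\le p_kc$ and $c\le cA_{ii}$. Hence $c\le B_{jj}p_kcA_{ii}\le(FH^*)_{ji}$. It follows that $FH^*=R$.

Finally, $E=F^*F\wedge H^*H$ is an equivalence relation on $(K,C)$, so $(K,E)\in\mathcal A$. We have $F\le FE\le FF^*F\le F$, and likewise $HE=H$. Thus $F$ and $H$ are maps out of $(K,E)$. The identity of that object is $F^*F\wedge H^*H$, so they tabulate $R$.

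**Unit.** The element $\top$ is a covered projection. The identity of the one-element $Q$-set $[\top]$ is its largest endomorphism. Given $(I,A)\in\mathcal A$, let $V$ be the row with entries $V_i=\top A_{ii}$. Then $\top V=V$, and $(VA)_j=\bigvee_i\top A_{ij}=\top A_{jj}=V_j$. So $V$ is a relation to $[\top]$. Moreover $(V^*V)_{ij}=A_{ii}\top A_{jj}\ge A_{ij}$.

We conclude that $\mathcal E=\mathrm{Map}(\mathcal A)$ is a locally small regular category with $\mathbf{Rel}(\mathcal E)\cong\mathcal A$. Its equivalence relations are effective, because they split.

### 5.3 Giraud's axioms

By Giraud's theorem [J, C2.2.8], it remains to show that $\mathcal E$ has small coproducts that are disjoint and stable under pullback, and that it has a separating set.

Call a family of maps $\iota_\lambda:X_\lambda\to X$ a *partition* if
$$\iota_\lambda^*\iota_\lambda=\mathrm{id},\qquad\iota_\lambda^*\iota_\mu=0\ \ (\lambda\ne\mu),\qquad\bigvee_\lambda\iota_\lambda\iota_\lambda^*=\mathrm{id}.$$
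Any small family of objects forms a partition of its block-diagonal sum. Every partition is a coproduct: given maps $f_\lambda:X_\lambda\to Y$, these equations show that $f=\bigvee f_\lambda\iota_\lambda^*$ is the unique map with $f\iota_\lambda=f_\lambda$. In particular, an object with $\mathrm{id}=0$ is initial.

In a regular category, subobjects $\iota$ of $X$ correspond to relations $P=\iota\iota^*\le\mathrm{id}_X$, and intersection of subobjects corresponds to composition. So partitions are exactly the families of subobjects with pairwise meets $0$ and join $X$. This shows that coproducts are disjoint.

Pullback along a map $f$ sends $P$ to $\mathrm{id}\wedge f^*Pf$. It preserves finite meets. It also preserves all joins, because the hom-lattices are frames. Hence it preserves partitions, and coproducts are stable.

Finally, the $i$-th column of $(I,A)\in\mathcal A$ is a map $\sigma_i:[A_{ii}]\to(I,A)$, and $\bigvee_i\sigma_i\sigma_i^*=AA=A$. Any map $f$ out of $(I,A)$ therefore equals $\bigvee_i(f\sigma_i)\sigma_i^*$. So the objects $[p]$, with $p$ a covered projection, form a separating set. This proves Theorem C. ∎

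### 5.4 Consequences

**Corollary 5.3.** *Let $Q$ be as in Theorem C. Suppose that for every projection $p$, the element $\upsilon(p)=\bigvee\{c:cc^*\le p\}$ satisfies $\upsilon(p)\top\le\upsilon(p)$. Then $\mathbf{Set}(Q)$ itself is a Grothendieck topos, and its category of relations is $\mathbf{Rel}(Q)$.*

*Proof.* Since $p\le\upsilon(p)$, we have $p\top\le\upsilon(p)$. Applying the involution shows that $p$ is covered. Hence $\mathcal A=\mathbf{Rel}(Q)$. ∎

The hypotheses follow from axioms (R) and (U) of [PR, §2]. So $\mathbf{Set}(Q)$ is a Grothendieck topos for every open quantal frame in the sense of Protin and Resende. Their multiplicativity axiom, which is used to obtain a localic groupoid, is not required.

The cover condition cannot be omitted from Theorem C. Egger's example in [R, §2.2] is a unital stable quantal frame $Q$ that is not modular. The endomorphisms of $[e]$ in $\mathbf{Rel}(Q)$ form a copy of $Q$. Hence $\mathbf{Hilb}(Q)$ is not the involutive quantaloid of relations of any topos.
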